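\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}[1]{B^{#1}_{\infty,\infty}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Two components in $B^{-1}_{\infty,\infty}$]{The space $B^{-1}_{\infty,\infty}$, two velocity components, and 3D NSE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a bounded mild solution of the 3D NSE cannot blow up while two components of the velocity stay below an absolute constant in $\B{-1}$. Nothing is assumed about the third component, and no spatial decay is required. More generally, it is enough that around every point, and on every small scale, the flow be close to some shear flow. This shear flow may be arbitrarily large, and its orientation may depend in any way on the point, the scale and the time.
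\end{abstract}

\maketitle

\section{Introduction}

\noindent We consider the 3D Navier--Stokes equations (NSE) on $\R^3$, with unit viscosity and no external force,
\[
u_t+(u\cdot\nabla)u=-\nabla p+\Delta u,\qquad \dv u=0 .
\]
Every divergence-free $u_0\in L^\infty$ generates a unique mild solution, which is smooth for positive times and persists as long as it stays bounded \cite{GIM99,KNSS09}.

\medskip

The largest space invariant under the scaling $u\mapsto\lambda u(\lambda\,\cdot)$ is $\dot B^{-1}_{\infty,\infty}$. Its inhomogeneous version is larger still, and we use the heat-flow form of the norms (cf. \cite{LR02}),
\[
\|f\|_{\B{-\sigma}}=\sup_{0<r\le1}r^{\sigma}\|e^{r^2\Delta}f\|_\infty,\qquad\sigma>0 .
\]
A bound in $L^\infty(0,T;L^3)$ excludes blow-up \cite{ESS03}, whereas in $L^\infty(0,T;\B{-1})$ this is known when the bound is small. Cheskidov and Shvydkoy \cite{CS10} proved it for Leray solutions, and Farhat, Gruji\'c and Leitmeyer \cite{FGL17} for bounded mild solutions without any decay. Other proofs, as well as frequency-localized and local energy variants, can be found in \cite{HL17,AB22,BG17,SZ18}. All of these criteria restrict \emph{all three} components of the velocity.

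\medskip

For solutions of finite energy, and in smaller spaces, fewer components suffice. The Prodi--Serrin condition is needed only for $u_h=(u_1,u_2)$ \cite{BC07,BdV00}, and the same is true of the condition $L^{2/(1+s)}(0,T;\dot B^{s}_{\infty,\infty})$ with $0\le s<1$ \cite{ZZD11,GR16}. The critical one-component criteria of \cite{CZ16,WWZ20,GXZ26} require integrability in time, while those of \cite{WZ15,LZ20} assume in addition a critical bound on the whole velocity. See also \cite{Fu26} for global solutions whose data have a large vertical part. To our knowledge, no component has so far been removed from the hypothesis in the limiting space $L^\infty(0,T;\B{-1})$, even for finite energy. Our first result does this in the setting of \cite{FGL17}.

\begin{theorem}\label{two}
There is an absolute constant $m_0>0$ with the following property. Let $u$ be the mild solution on $[0,T)$, $T<\infty$, with divergence-free datum $u_0\in L^\infty$. If
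\[
\sup_{T-\epsilon<t<T}\ \min_{|e|=1}\ \|e\times u(t)\|_{\B{-1}}\le m_0
\]
for some $\epsilon\in(0,T)$, then $u$ extends as a bounded mild solution beyond $T$. In particular, it suffices that $\|u_h(t)\|_{\B{-1}}\le m_0$ on $(T-\epsilon,T)$.
\end{theorem}

The free direction $e$ can in fact be chosen separately at each point and each scale. By a \emph{shear flow} we mean a vector field that takes its values in a linear subspace $E\subseteq\R^3$ and is constant along $E$. Examples are $(0,0,w(x_1,x_2))$ and $(v_1(x_3),v_2(x_3),0)$. Let $\Pi$ and $\Pi^\perp$ be the orthogonal projections onto $E$ and $E^\perp$, and let $\nabla_E=\Pi\nabla$. With $U_r=e^{r^2\Delta}u$, the scale-invariant quantity
\begin{equation}\label{Theta}
\Theta_u(x,r)=\min_{E}\sum_{j=0,1}\Big(r^{1+j}|\nabla^j\Pi^\perp U_r(x)|+r^{2+j}|\nabla^j\nabla_EU_r(x)|\Big)
\end{equation}
measures how far $u$ is from being a shear flow around $x$ at scale $r$. The minimum is over subspaces of all dimensions. The hypothesis of \cite{FGL17} corresponds to taking $E=\{0\}$ throughout.

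\begin{theorem}\label{shear}
There is an absolute constant $m_*\in(0,1]$ with the following property. Let $u$ be the mild solution on $[0,T)$, $T<\infty$, with divergence-free datum $u_0\in L^\infty$. Suppose that for some $\epsilon\in(0,T)$ and some $\Lambda\in L^2(T-\epsilon,T)$ with $\Lambda\ge1$,
\[
\Theta_{u(t)}(x,r)\le m_*\qquad\text{for all }x\in\R^3,\ 0<r\le1/\Lambda(t)
\]
at almost every $t\in(T-\epsilon,T)$. Then $u$ extends as a bounded mild solution beyond $T$.
\end{theorem}

Here $\Lambda$ plays the part of the dissipation wavenumber of \cite{CS14}. Earlier criteria involving a spatially varying direction, such as \cite{Va07,Mi20}, impose a condition on a derivative of the direction field. In Theorem \ref{shear} the subspaces need no regularity at all.

\medskip

Our hypotheses do not make the super-level sets of $u$ sparse (Remark \ref{notsparse}), so the method of \cite{FGL17} is not available. We show instead that the work of the pressure in the $L^4$ balance is depleted. For rapidly decaying divergence-free fields the estimate reads
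\begin{equation}\label{model}
\Big|\int|u|^2u\cdot\nabla p\,dx\Big|\le C\,\|e\times u\|_{\dot B^{-1}_{\infty,\infty}}\int|u|^2|\nabla u|^2\,dx .
\end{equation}
To prove it we expand $u\otimes u$ and $|u|^2u$ along the heat flow. At each scale, the part where the gradient is small is estimated directly, and the rest has small divergence because the flow is nearly a shear flow. The delicate point is to sum over the scales with no logarithmic loss. Since $L^4$ is subcritical, a weighted form of \eqref{model} then handles non-decaying solutions.

\medskip

Section 2 relates the local oscillation of $u$ to the $L^4$ dissipation and carries out the summation over scales. The pressure estimate is proved in Section 3. Section 4 gives the proofs of the theorems and some consequences, and ends with the question of a single component, which we leave open.

\section{Oscillation}

\noindent In this section and the next, time is frozen and $u$ is a smooth vector field, bounded together with each of its derivatives. The constants in $\lesssim$ are absolute, repeated indices are summed, and $H_s=e^{s\Delta}$. For $x_0\in\R^3$ let
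\[
\phi(x)=(1+|x-x_0|^2)^{-2},\qquad \|f\|_q=\Big(\int|f|^q\phi\,dx\Big)^{1/q}\quad(1\le q<\infty).
\]
Thus \emph{all norms with a finite exponent are weighted}. Put
\[
X=\int|u|^4\phi\,dx,\qquad D=\int|u|^2|\nabla u|^2\phi\,dx,\qquad Y=\sup_{x_0}X .
\]
We have $|\nabla\phi|+|\Delta\phi|\lesssim\phi$ and, for $0<\kappa\le1$,
\begin{equation}\label{weight}
\begin{gathered}
\phi^\kappa(x+z)\lesssim(1+|z|)^{4\kappa}\phi^\kappa(x),\\
|\phi^\kappa(x+z)-\phi^\kappa(x)|\lesssim|z|(1+|z|)^4\phi^\kappa(x).
\end{gathered}
\end{equation}

Let $K_r(z)=r^{-3}e^{-c|z|^2/r^2}$, where the absolute constant $c>0$ may decrease from one occurrence to the next. With this convention $K_r*K_r\lesssim K_r$, and $K_r$ absorbs fixed powers of $1+|z|/r$. For $0<r\le1$, $r^2\le s\le2r^2$ and $n=0,1,2$, the Gaussian bounds and \eqref{weight} give
\begin{gather}
|\nabla^nH_sf|\lesssim r^{-n}K_r*|f|,\qquad\|K_r*f\|_q\lesssim\|f\|_q,\label{heat}\\
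|\nabla^nH_s(\phi f)-\phi\nabla^nH_sf|\lesssim r^{1-n}\phi\,K_r*|f| .\label{comm}
\end{gather}
We will also use
\begin{equation}\label{CZ}
\Big\|\int_a^b\nabla^2H_sf\,ds\Big\|_q\lesssim\|f\|_q,\qquad0<a\le b\le4,\quad q=2,4 .
\end{equation}
Indeed, the operator equals $\nabla^2\Delta^{-1}(H_b-H_a)$, so it is uniformly bounded on unweighted $L^q$. Its kernel is at most $C|z|^{-3}e^{-c|z|^2}$. By \eqref{weight}, its commutator with $\phi^{1/q}$, applied to $f$, is dominated by the convolution of $\phi^{1/q}|f|$ with a fixed integrable function.

\begin{definition}
Let $k_\rho(z)=\rho^{-3}(1+|z|/\rho)^{-20}$. The \emph{oscillation} of $u$ around $x$ at scale $\rho\in(0,1]$ is
\[
\beta(x,\rho)=\int k_\rho(z)\,|u(x+z)-u(x)|\,dz .
\]
\end{definition}

Comparing kernels, we find
\begin{equation}\label{doubling}
\beta(x,\rho)\le2^{20}\beta(x,\rho')\qquad\text{for }\rho/2\le\rho'\le\rho .
\end{equation}
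Since $K_\rho(z-y)\lesssim(1+|y|/\rho)^{20}k_\rho(z)$, applying \eqref{heat} to $u-u(x)$ gives
\begin{equation}\label{jets}
|U_\rho(x+y)-u(x)|+\sum_{n=1,2}\rho^n|\nabla^nU_\rho(x+y)|\lesssim(1+|y|/\rho)^{20}\beta(x,\rho).
\end{equation}

The dissipation $D$ controls the oscillation in two ways. The second bound below is a weighted, vector-valued form of the fact that $|f|^{1/2}\in W^{1/2,4}$ for $f\in H^1$ (cf. \cite{Mir15}). The use of maximal functions is in the spirit of \cite{He72}.

\begin{lemma}\label{osc}
There is a function $h\ge0$ with $\|h\|_2^2\lesssim D$ such that
\begin{equation}\label{hbounds}
|u(x)|\,\beta(x,\rho)\le\rho\,h(x)\quad(0<\rho\le1),\qquad\int_0^1\beta(x,\rho)^4\,\frac{d\rho}{\rho^3}\le h(x)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=|u|u$, so that $|\nabla f|\le2|u||\nabla u|$. For a unit vector $\theta$ set
\[
h_\theta(x)=\sup_{\ell>0}\frac1{\ell(1+\ell)^2}\int_0^\ell|\nabla f(x+t\theta)|\,dt .
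\]
By \eqref{weight}, $\phi^{1/2}h_\theta$ is dominated by the one-dimensional maximal function of $\phi^{1/2}|\nabla f|$ in the direction $\theta$. Hence $\|h_\theta\|_2^2\lesssim D$. For vectors $a,b$,
\[
(|a|a-|b|b)\cdot(a-b)=\tfrac12(|a|+|b|)\big(|a-b|^2+(|a|-|b|)^2\big),
\]
so $|a||a-b|\le2\big||a|a-|b|b\big|$. Therefore
\begin{equation}\label{incr}
|u(x)|\,|u(x+\ell\theta)-u(x)|\le2\ell(1+\ell)^2h_\theta(x).
\end{equation}
Integration against $k_\rho$ yields $|u|\beta\le C\rho\int_{\mathbb S^2}h_\theta\,d\theta$.

Next let $J(x)=\int_0^1\beta^4\rho^{-3}d\rho$. Since $\int_0^1k_\rho(z)\rho^{-3}d\rho\lesssim|z|^{-5}(1+|z|)^{-15}$, Jensen's inequality gives
\[
\int J\phi\,dx\lesssim\iint\frac{|u(x+z)-u(x)|^4}{|z|^5(1+|z|)^{15}}\,\phi(x)\,dz\,dx .
\]
By the substitution $(x,z)\mapsto(x+z,-z)$, and at the cost of a factor $C(1+|z|)^4$, we may restrict the integral to the set where $|u(x+z)|\le|u(x)|$. We may also assume $\mu=|u(x)|>0$. On this set, with $z=\ell\theta$, \eqref{incr} implies
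\[
|u(x+z)-u(x)|\le2(1+\ell)^2\min\{\mu,\ell h_\theta(x)/\mu\}.
\]
As $\int_0^\infty\min\{\mu,\ell h_\theta/\mu\}^4\ell^{-3}d\ell=h_\theta^2$, we get $\int J\phi\,dx\lesssim\int_{\mathbb S^2}\|h_\theta\|_2^2\,d\theta\lesssim D$. Take $h=C\int_{\mathbb S^2}h_\theta\,d\theta+J^{1/2}$.
\end{proof}

For $m>0$ and $0<r\le1$, the following three functions of $x$ will appear in the pressure estimate:
\begin{align*}
A(r)&=\int_0^r\beta(\rho)\min\Big\{\beta(\rho),\frac{mr}{\rho^2}\Big\}\frac{d\rho}\rho,\\
B(r)&=\int_0^r\big(|u|+\beta(\rho)\big)\,\beta(\rho)\min\Big\{\beta(\rho),\frac{mr}{\rho^2}\Big\}\frac{d\rho}\rho,\\
L(r)&=\big(|u|+\beta(r)\big)^2\min\Big\{\frac{\beta(r)}r,\frac m{r^2}\Big\}.
\end{align*}

\begin{lemma}\label{sum}
At every point $x$,
\[
\int_0^1\big(A^{5/2}+B^{5/3}\big)\frac{dr}{r^2}+\int_0^1AL\,\frac{dr}r\lesssim m\,h^2 .
\]
\end{lemma}

\begin{proof}
Fix $x$ and write $\mu=|u(x)|$. We may assume $\beta\not\equiv0$ and $0<h<\infty$. First regularize $\beta$ by setting
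\[
\gamma(\rho)=\int_0^1\beta(\sigma)\min\big\{(\rho/\sigma)^{1/4},(\rho/\sigma)^{3/4}\big\}\frac{d\sigma}\sigma,\qquad\rho>0 .
\]
Then $\rho^{-1/4}\gamma$ is nondecreasing, $\rho^{-3/4}\gamma$ is nonincreasing, and $\beta\lesssim\gamma$ by \eqref{doubling}. Moreover, $\rho^{-1/2}\gamma$ is the multiplicative convolution of $\sigma^{-1/2}\beta\,1_{(0,1]}$ with $\min\{t^{1/4},t^{-1/4}\}$. Young's inequality and \eqref{hbounds} give
\begin{equation}\label{gamma}
\int_0^\infty\gamma^4\,\frac{d\rho}{\rho^3}\lesssim h^2 .
\end{equation}

Define $\ell=\ell(r)$ by $\ell^2\gamma(\ell)=mr$. Splitting the integral at $\rho=\ell$ and using the two monotonicity properties, we obtain
\[
\int_0^\infty\gamma^n\min\Big\{\gamma,\frac{mr}{\rho^2}\Big\}\frac{d\rho}\rho\lesssim\gamma(\ell)^{n+1},\qquad n=1,2 .
\]
Thus $A\lesssim\gamma(\ell)^2$ and $0\le B-\mu A\lesssim\gamma(\ell)^3$. Now $\log r$ is a Lipschitz function of $\log\ell$ with slope between $9/4$ and $11/4$, so
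\begin{equation}\label{first}
\int_0^1\big(A^{5/2}+(B-\mu A)^{5/3}\big)\frac{dr}{r^2}\lesssim\int_0^\infty\gamma(\ell)^5\frac m{\ell^2\gamma(\ell)}\frac{d\ell}\ell\lesssim mh^2 .
\end{equation}
We also have $A(r)\lesssim\gamma(r)^2$, and hence by \eqref{gamma}
\begin{equation}\label{second}
\int_0^1A\,\frac{m\beta^2}{r^2}\,\frac{dr}r\lesssim mh^2 .
\end{equation}
This proves the lemma if $\mu=0$.

If $\mu>0$, put $g=h/\mu$. Then $\beta(\rho)\le g\rho$ by \eqref{hbounds}, and so
\begin{equation}\label{Ag}
A(r)\le\int_0^r\min\Big\{g^2\rho^2,\frac{mrg}\rho\Big\}\frac{d\rho}\rho\lesssim\min\big\{g^2r^2,(mr)^{2/3}g^{4/3}\big\}.
\end{equation}
Let $r_1=\mu^5/(mh^2)$. We use \eqref{Ag} for $r\le r_1$, and H\"older's inequality together with \eqref{first} for $r>r_1$. This gives
\[
\int_0^1(\mu A)^{5/3}\frac{dr}{r^2}\lesssim\mu^{-5/9}(mh^2)^{10/9}r_1^{1/9}+\mu^{5/3}(mh^2)^{2/3}r_1^{-1/3}=2mh^2 ,
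\]
which completes the estimate of $B$. Finally, $L\lesssim m\beta^2r^{-2}+\mu^2\min\{g,mr^{-2}\}$. The first term is covered by \eqref{second}. With $r_2=(m/g)^{1/2}$, \eqref{Ag} bounds the contribution of the second by a constant times
\[
\mu^2\int_0^{r_2}g^3r^2\,\frac{dr}r+\mu^2\int_{r_2}^\infty m^{5/3}g^{4/3}r^{-4/3}\,\frac{dr}r\lesssim m\mu^2g^2=mh^2 .\qedhere
\]
\end{proof}

\section{Depletion}

\noindent Since the Leray projector is $\mathbb P=I+\nabla(-\Delta)^{-1}\dv$, the pressure gradient of a bounded mild solution is given at positive times by the absolutely convergent integral
\begin{equation}\label{pressure}
\nabla p=\int_0^\infty\nabla H_s\dv\dv(u\otimes u)\,ds .
\end{equation}
The next lemma is the main estimate of the paper.

\begin{lemma}\label{depletion}
Let $u$ be divergence-free and let $m,r_0\in(0,1]$. Suppose that $\Theta_u(x,r)\le m$ for all $x\in\R^3$ and $0<r\le r_0$. Then, with $\nabla p$ as in \eqref{pressure},
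\[
\Big|\int\phi\,|u|^2u\cdot\nabla p\,dx\Big|\lesssim mD+r_0^{-2}X+\|u\|_5^5+Y^{5/4}.
\]
\end{lemma}

\begin{proof}
Write $F(u)=|u|^2u$, and let $\langle\cdot,\cdot\rangle$ be the unweighted $L^2$ pairing.

\medskip\noindent\emph{Step 1: use of the hypothesis.}
Fix $x$ and $\rho\le r_0$, write $U=U_\rho$ and $\beta=\beta(x,\rho)$, and let $E$ realize the minimum in \eqref{Theta}. For any vector $\xi$ we have $\xi\cdot\nabla=\Pi^\perp\xi\cdot\nabla+\xi\cdot\nabla_E$. Take $\xi=U(x)$ and $\xi=\partial_lU(x)$, and use \eqref{jets} with $y=0$. For $j=0,1$ this gives, at the point $x$,
\begin{align}
|(U\cdot\nabla)\nabla^jU|&\lesssim m\rho^{-2-j}\big(|U|+\rho^{1+j}|\nabla^{1+j}U|\big)\lesssim m\rho^{-2-j}(|u|+\beta),\label{null0}\\
|(\partial_lU\cdot\nabla)\nabla^jU|&\lesssim m\rho^{-3-j}\beta .\label{null1}
\end{align}
The subspace $E$ does not appear again, which is why it needs no regularity.

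\medskip\noindent\emph{Step 2: expansion along the heat flow.}
If $\Phi$ is a polynomial and $0<\bar r^2<t$, differentiating $H_{t-\rho^2}\Phi(U_\rho)$ in $\rho$ shows that
\[
H_t\Phi(u)=H_{t-\bar r^2}\Phi(U_{\bar r})+\int_0^{\bar r}H_{t-\rho^2}\big(\Phi''(U_\rho)[\partial_lU_\rho,\partial_lU_\rho]\big)\,2\rho\,d\rho .
\]
This is the standard semigroup interpolation identity. For $\Phi(u)=u\otimes u$ it is the formula for the sub-filter stress in \cite{Jo20}. For $0<r\le1$ we take $t=2r^2$ and $\bar r=\min\{r,r_0\}$, and obtain
\[
P_r:=\dv\dv H_{2r^2}(u\otimes u)=P_r^0+P_r^1,\qquad G_r:=\dv H_{2r^2}F(u)=G_r^0+G_r^1,
\]
where
\begin{align*}
P_r^0&=H_{2r^2-\bar r^2}\dv\dv(U_{\bar r}\otimes U_{\bar r}),&P_r^1&=\int_0^{\bar r}\dv\dv H_{2r^2-\rho^2}Q_\rho\,2\rho\,d\rho,\\
G_r^0&=H_{2r^2-\bar r^2}\dv F(U_{\bar r}),&G_r^1&=\int_0^{\bar r}\dv H_{2r^2-\rho^2}R_\rho\,2\rho\,d\rho,
\end{align*}
and, with $U=U_\rho$,
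\[
Q_\rho=2\,\partial_lU\otimes\partial_lU,\qquad R_\rho=2|\nabla U|^2U+4(U\cdot\partial_lU)\,\partial_lU .
\]

\medskip\noindent\emph{Step 3: pointwise bounds.}
Let $\widetilde P_r=P_r$ for $r\le r_0$, and $\widetilde P_r=P_r^1$ for $r>r_0$. We claim that
\begin{equation}\label{PG}
|\widetilde P_r|\lesssim r^{-2}K_r*A(r),\qquad|G_r^1|\lesssim r^{-1}K_r*B(r),\qquad0<r\le1 .
\end{equation}
Fix $\rho\le\bar r$, and set $\delta=mr\rho^{-3}$ and $a=\beta\min\{\beta,mr\rho^{-2}\}$. Let $\chi=\chi_0(|\nabla U|/\delta)$, where $\chi_0:[0,\infty)\to[0,1]$ is a fixed smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

Where $\chi\ne1$ we have $|\nabla U|\lesssim\min\{\beta/\rho,\delta\}$. Hence
\begin{equation}\label{low}
|(1-\chi)Q_\rho|\lesssim\rho^{-2}a,\qquad|(1-\chi)R_\rho|\lesssim\rho^{-2}(|u|+\beta)a .
\end{equation}
For the remaining parts, $\dv U=\dv\partial_lU=0$ gives
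\begin{align*}
\dv(\chi Q_\rho)&=2(\partial_lU\cdot\nabla)(\chi\partial_lU),\\
\dv(\chi R_\rho)&=2(U\cdot\nabla)(\partial_lU\cdot\chi\partial_lU)+4(\partial_lU\cdot\nabla)(U\cdot\chi\partial_lU).
\end{align*}
The matrix $\chi\nabla U$ is a smooth function of $\nabla U$ whose Lipschitz constant does not depend on $\delta$. By the chain rule, \eqref{jets}, \eqref{null0} and \eqref{null1}, the two divergences are bounded by $Cm\rho^{-4}\beta$ and $Cm\rho^{-4}\beta(|u|+\beta)$, respectively. Both vanish unless $|\nabla U|\ge\delta$. In that case $\beta\gtrsim mr\rho^{-2}$, so that $mr\rho^{-2}\beta\lesssim a$. Therefore
\begin{equation}\label{high}
|\dv(\chi Q_\rho)|\lesssim r^{-1}\rho^{-2}a,\qquad|\dv(\chi R_\rho)|\lesssim r^{-1}\rho^{-2}(|u|+\beta)a .
\end{equation}
Apply \eqref{heat}, with all derivatives on the heat kernel for the terms in \eqref{low} and with one derivative fewer for those in \eqref{high}. Integration in $\rho$ yields the bounds \eqref{PG} for $P_r^1$ and $G_r^1$.

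If $r\le r_0$, then by \eqref{jets}, \eqref{null1} and \eqref{doubling},
\[
|\dv\dv(U_r\otimes U_r)|=|(\partial_jU_r\cdot\nabla)(U_r)_j|\lesssim r^{-2}\beta(r)\min\{\beta(r),m/r\}\lesssim r^{-2}A(r).
\]
This bounds $P_r^0$ and proves \eqref{PG}.

Still for $r\le r_0$, the first inequality in \eqref{null0} gives
\[
|\dv F(U_r)|=2|U_r\cdot(U_r\cdot\nabla)U_r|\lesssim(|U_r|+r|\nabla U_r|)^2\min\{|\nabla U_r|,mr^{-2}\}.
\]
By \eqref{jets}, the value of the right side at $x+y$ is at most $C(1+|y|/r)^{60}L(x,r)$. Consequently
\begin{equation}\label{G0}
K_r*|G_r^0|\lesssim K_r*|\dv F(U_r)|\lesssim L(r),\qquad r\le r_0 .
\end{equation}

\medskip\noindent\emph{Step 4: splitting the pressure.}
The part $s\ge4$ of \eqref{pressure} is the convolution of $u\otimes u$ with a kernel bounded by $C(1+|z|)^{-4}$. It is therefore $O(Y^{1/2})$ pointwise, and contributes $O(Y^{5/4})$. In the rest we put $s=4r^2$ and $Z_r=\dv H_{2r^2}(\phi F(u))$. Its contribution is
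\[
-8\int_0^1\langle P_r,Z_r\rangle\,r\,dr=-8(I_1+I_2+I_3+I_4+I_5),
\]
where
\begin{gather*}
I_1=\int_0^1\langle\widetilde P_r,\phi G_r^1\rangle\,r\,dr,\qquad
I_2=\int_0^{r_0}\langle\widetilde P_r,\phi G_r^0\rangle\,r\,dr,\\
I_3=\int_0^1\langle\widetilde P_r,Z_r-\phi G_r\rangle\,r\,dr,\\
I_4=\int_{r_0}^1\langle P_r^0,Z_r\rangle\,r\,dr,\qquad
I_5=\int_{r_0}^1\langle P_r^1,\phi G_r^0\rangle\,r\,dr .
\end{gather*}

By \eqref{PG}, H\"older's inequality, and Lemmas \ref{osc} and \ref{sum},
\[
|I_1|\lesssim\int_0^1\|A(r)\|_{5/2}\|B(r)\|_{5/3}\frac{dr}{r^2}\lesssim(mD)^{2/5}(mD)^{3/5}=mD .
\]
In $I_2$ we move the convolution in \eqref{PG} to the other factor. Then \eqref{weight}, \eqref{G0} and the same two lemmas give
\[
|I_2|\lesssim\int_0^{r_0}\!\!\int A(r)L(r)\,\phi\,dx\,\frac{dr}r\lesssim mD .
\]
By \eqref{comm}, $|Z_r-\phi G_r|\lesssim\phi\,K_r*|u|^3$. Hence
\begin{align*}
|I_3|&\lesssim\|u\|_5^3\int_0^1\|A(r)\|_{5/2}\frac{dr}r
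\le\|u\|_5^3\Big(\int_0^1\|A(r)\|_{5/2}^{5/2}\frac{dr}{r^2}\Big)^{2/5}\Big(\int_0^1\frac{dr}{r^{1/3}}\Big)^{3/5}\\
&\lesssim\|u\|_5^3(mD)^{2/5}\le mD+\|u\|_5^5 .
\end{align*}

\medskip\noindent\emph{Step 5: scales above $r_0$.}
Put
\[
W=U_{r_0},\qquad S=H_{r_0^2}(u\otimes u)-W\otimes W,\qquad w=\dv F(W).
\]
By \eqref{weight} and Minkowski's inequality, $\|\beta(\cdot,r_0)\|_4\lesssim\|u\|_4$. Together with \eqref{null0} and \eqref{heat} this yields
\[
\|(W\cdot\nabla)W\|_4\lesssim r_0^{-2}X^{1/4},\qquad\|w\|_2\lesssim r_0^{-2}X^{1/2},\qquad\|S\|_2\lesssim X^{1/2}.
\]
Since
\[
I_4=-\Big\langle\int_{r_0}^1\nabla\dv H_{4r^2-r_0^2}\big((W\cdot\nabla)W\big)\,r\,dr,\ \phi F(u)\Big\rangle,
\]
\eqref{CZ} with $q=4$ gives $|I_4|\lesssim r_0^{-2}X$.

For $r>r_0$ and $s=2r^2-r_0^2$ we have $P_r^1=\dv\dv H_sS$ and $G_r^0=H_sw$. By \eqref{heat} and \eqref{comm}, replacing $\phi H_sw$ with $H_s(\phi w)$ changes $I_5$ by at most $C\|S\|_2\|w\|_2$. What is left is
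\[
\Big\langle\int_{r_0}^1\dv\dv H_{4r^2-2r_0^2}S\,r\,dr,\ \phi w\Big\rangle,
\]
which obeys the same bound by \eqref{CZ} with $q=2$. Thus $|I_5|\lesssim r_0^{-2}X$, and the proof is complete.
\end{proof}

\section{Proof of the theorems and some thoughts on one component}

\noindent We use three standard facts about a mild solution on $[0,T)$ with bounded datum \cite{GIM99,KNSS09}. All space-time derivatives of $u$ are bounded on $\R^3\times I$ for compact $I\subset(0,T)$. The solution can be continued from any time $t$ for a time at least $c\|u(t)\|_\infty^{-2}$. The kernel of $H_s\mathbb P\dv$ is bounded by $C(|z|+\sqrt s)^{-4}$. The first proof below is a uniformly local estimate in the manner of \cite{LR02}, carried out in $L^4$.

\begin{proof}[Proof of Theorem \ref{shear}]
Fix $t_0\in(T-\epsilon,T)$, and put
\[
N=\int_{t_0}^T\Lambda^2dt,\qquad C_0=1+\|u(t_0)\|_\infty^4\int\phi\,dx .
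\]
For $\lambda\ge\max\{1,\sqrt T\}$, to be chosen, replace $u$ by $\lambda u(\lambda x,t_0+\lambda^2t)$ and $\Lambda$ by $\lambda\Lambda(t_0+\lambda^2t)$. The new solution is defined on $[0,T_\lambda)$, where $T_\lambda=(T-t_0)/\lambda^2\le1$. It satisfies the hypothesis there, because $\Theta$ is scale-invariant. Moreover,
\[
\int_0^{T_\lambda}\Lambda^2dt=N,\qquad Y(0)\le C_0\lambda^4 .
\]

Multiplying the equation by $4|u|^2u\,\phi$ and integrating, we find
\[
X'+4D+2\int\big|\nabla|u|^2\big|^2\phi\,dx=\int|u|^4(\Delta\phi+u\cdot\nabla\phi)\,dx-4\int\phi|u|^2u\cdot\nabla p\,dx .
\]
Lemma \ref{depletion} with $m=m_*$ and $r_0=1/\Lambda(t)$ gives, for almost every $t$,
\begin{equation}\label{ode}
X'+4D\le C_1\big(m_*D+\Lambda^2X+\|u\|_5^5+Y^{5/4}\big)
\end{equation}
with an absolute constant $C_1\ge1$. We set $m_*=1/C_1$.

On a unit cube $\mathcal C$ we have $\int_{\mathcal C}|u|^4\lesssim Y$. The Gagliardo--Nirenberg inequality for $|u|^2$ therefore gives
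\[
\int_{\mathcal C}|u|^5dx\lesssim Y^{7/8}\Big(\int_{\mathcal C}|u|^2|\nabla u|^2dx\Big)^{3/8}+Y^{5/4}.
\]
Apply Young's inequality, multiply by $\sup_{\mathcal C}\phi\lesssim\inf_{\mathcal C}\phi$, and sum over a tiling of $\R^3$. This yields $C_1\|u\|_5^5\le D+C(Y^{7/5}+Y^{5/4})$. Insert this in \eqref{ode}, use $Y^{5/4}\le Y+Y^{7/5}$, integrate in time, and take the supremum over $x_0$. We arrive at
\[
Y(t)\le Y(0)+C_2\int_0^t\big(\Lambda^2+Y^{2/5}\big)Y\,dt'
\]
with an absolute constant $C_2$.

Let $M=2C_0e^{C_2N+1}$, and fix $\lambda$ so large that $C_2TM^{2/5}\lambda^{-2/5}\le1$. If $Y\le M\lambda^4$ on $[0,t]$, then $C_2\int_0^tY^{2/5}dt'\le1$, and Gronwall's inequality improves the bound to $Y\le M\lambda^4/2$. Since $Y$ is continuous, it follows that $Y\le M\lambda^4$ on all of $[0,T_\lambda)$.

It remains to pass to $L^\infty$. For $0<s\le1$, H\"older's inequality on $|z|\le1$ and on $|z|>1$ gives
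\[
\int(|z|+\sqrt s)^{-4}|u(x+z)|\,dz\lesssim s^{-7/8}Y^{1/4}.
\]
So for $t_1<t<T_\lambda$, Duhamel's formula implies
\[
\|u(t)\|_\infty\le\|u(t_1)\|_\infty+CM^{1/4}\lambda\,(T_\lambda-t_1)^{1/8}\sup_{t_1\le t'\le t}\|u(t')\|_\infty .
\]
For $t_1$ close to $T_\lambda$ the last term can be absorbed. Thus $u$ is bounded up to $T_\lambda$, and can be continued.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Take $E=\R e$ in \eqref{Theta}. Then $|\Pi^\perp\xi|=|e\times\xi|$, and incompressibility gives
\[
\partial_eU_r=\partial_e\Pi^\perp U_r-e\,\dv\Pi^\perp U_r .
\]
So every term in \eqref{Theta} is controlled by $\Pi^\perp U_r$ and its derivatives. Writing $H_{r^2}=H_{r^2/2}H_{r^2/2}$, we obtain
\begin{equation}\label{Thetae}
\Theta_u(x,r)\lesssim r\,\|H_{r^2/2}(e\times u)\|_\infty .
\end{equation}
For $r\le1$ the right side is at most $\sqrt2\,\|e\times u\|_{\B{-1}}$. If $m_0$ is a small enough multiple of $m_*$, Theorem \ref{shear} applies with $\Lambda=1$.
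\end{proof}

\begin{remark}
Inequality \eqref{model} follows in the same way. Let $u$ be a divergence-free Schwartz field. By homogeneity we may assume that $\|e\times u\|_{\dot B^{-1}_{\infty,\infty}}$ is small. Apply Lemma \ref{depletion} and \eqref{Thetae} to $\lambda u(\lambda\,\cdot)$, with $x_0=0$ and $r_0=1$. The last three terms in the lemma are $O(\lambda^2)$. Dividing by $\lambda^3$ and letting $\lambda\to\infty$ gives \eqref{model}.
\end{remark}

Other choices of $\Lambda$ and $E$ give further criteria. The second one below is a two-component form of the condition on jumps in \cite{CS10}.

\begin{corollary}
Let $u$ be a mild solution on $[0,T)$ with bounded datum. If the absolute constant $m_0$ is small enough, each of the following conditions implies that $u$ extends beyond $T$.
\begin{enumerate}
\item[(i)] $\min_{|e|=1}\|e\times u(t)\|_{\B{-\sigma}}$ belongs to $L^{2/(1-\sigma)}(T-\epsilon,T)$ for some $\sigma\in(0,1)$.
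\item[(ii)] $\limsup_{t,t'\uparrow T}\|u_h(t)-u_h(t')\|_{\B{-1}}<m_0$.
\item[(iii)] $u\in L^\infty(0,T;L^2(\R^3))$, and $\|(\partial_1u,\partial_2u)(t)\|_{\B{-2}}\le m_0$ on $(T-\epsilon,T)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), call the minimum $n(t)$. Then $\Theta\lesssim r^{1-\sigma}n(t)$ by \eqref{Thetae}, and we take $\Lambda=1+(Cn/m_*)^{1/(1-\sigma)}$.

In case (ii), fix $t'$ near $T$. For $t$ near $T$, \eqref{Thetae} gives $\Theta\lesssim m_0+r\|u(t')\|_\infty$, so a constant $\Lambda$ will do.

In case (iii), let $E$ be the horizontal plane. Since $\partial_3u_3=-\partial_1u_1-\partial_2u_2$, all terms in \eqref{Theta} except $r|H_{r^2}u_3|$ are $O(m_0)$, and $|\Delta H_{\rho^2}u_3|\lesssim m_0\rho^{-3}$ for $\rho\le1$. Integrating the last bound against $2\rho\,d\rho$ over $(r,1)$, we get $r|H_{r^2}u_3|\lesssim m_0+r\|H_1u_3\|_\infty$. The energy bounds $\|H_1u_3\|_\infty$, so again $\Lambda$ may be taken constant.
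\end{proof}

\begin{remark}\label{notsparse}
The solution $u=(0,0,b\,e^{-t}\sin x_1)$ has $u_h=0$, while its $\B{-1}$ norm is of order $b\,e^{-t}$. The set $\{u_3>\frac12\|u\|_\infty\}$ contains balls of radius one. For large $b$ it is therefore not sparse at the scale $\|u\|_\infty^{-1}$ used in \cite{FGL17}. Thus the hypothesis of Theorem \ref{two} implies neither the smallness nor the sparseness on which that paper relies.
\end{remark}

\medskip

The natural next statement is Theorem \ref{two} with the single component $u_3$ in place of $e\times u$, still with an absolute threshold and no assumption on the other components. We have not been able to prove or disprove it. When two components vanish, so does the nonlinearity, and Lemma \ref{depletion} is a stable form of this fact. When only $u_3$ vanishes, $u$ may be any two-dimensional flow. The pressure term, of degree five, then has no small factor to offset against a dissipation of degree four, so a different monotone quantity seems to be needed. Nor does our argument decide whether smallness can be replaced by boundedness, even when all three components are restricted.

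\begin{thebibliography}{KNSS09}

\bibitem[AB22]{AB22} D. Albritton and Z. Bradshaw, \emph{Remarks on sparseness and regularity of Navier--Stokes solutions}, arXiv:2110.02187.

\bibitem[BC07]{BC07} H.-O. Bae and H. J. Choe, \emph{A regularity criterion for the Navier--Stokes equations}, Comm. Partial Differential Equations \textbf{32} (2007), 1173--1187.

\bibitem[BdV00]{BdV00} H. Beir\~ao da Veiga, \emph{On the smoothness of a class of weak solutions to the Navier--Stokes equations}, J. Math. Fluid Mech. \textbf{2} (2000), 315--323.

\bibitem[BG17]{BG17} Z. Bradshaw and Z. Gruji\'c, \emph{Frequency localized regularity criteria for the 3D Navier--Stokes equations}, arXiv:1501.01043.

\bibitem[CZ16]{CZ16} J.-Y. Chemin and P. Zhang, \emph{On the critical one component regularity for 3-D Navier--Stokes system}, arXiv:1310.6442.

\bibitem[CS10]{CS10} A. Cheskidov and R. Shvydkoy, \emph{The regularity of weak solutions of the 3D Navier--Stokes equations in $B^{-1}_{\infty,\infty}$}, Arch. Ration. Mech. Anal. \textbf{195} (2010), 159--169.

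\bibitem[CS14]{CS14} A. Cheskidov and R. Shvydkoy, \emph{A unified approach to regularity problems for the 3D Navier--Stokes and Euler equations: the use of Kolmogorov's dissipation range}, J. Math. Fluid Mech. \textbf{16} (2014), 263--273.

\bibitem[ESS03]{ESS03} L. Escauriaza, G. Seregin and V. \v Sver\'ak, \emph{$L_{3,\infty}$-solutions of Navier--Stokes equations and backward uniqueness}, Russian Math. Surveys \textbf{58} (2003), 211--250.

\bibitem[FGL17]{FGL17} A. Farhat, Z. Gruji\'c and K. Leitmeyer, \emph{The space $B^{-1}_{\infty,\infty}$, volumetric sparseness, and 3D NSE}, arXiv:1603.08763.

\bibitem[Fu26]{Fu26} M. Fujii, \emph{Global solutions to the Navier--Stokes equations with large vertical velocities in $\dot B^{-1}_{\infty,\sigma}(\R^3)$}, arXiv:2607.04918.

\bibitem[GR16]{GR16} S. Gala and M. A. Ragusa, \emph{A new regularity criterion for the Navier--Stokes equations in terms of the two components of the velocity}, Electron. J. Qual. Theory Differ. Equ. (2016), no. 26, 1--9.

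\bibitem[GIM99]{GIM99} Y. Giga, K. Inui and S. Matsui, \emph{On the Cauchy problem for the Navier--Stokes equations with nondecaying initial data}, Quad. Mat. \textbf{4} (1999), 27--68.

\bibitem[GXZ26]{GXZ26} M. Guo, S. Xiong and C. Zhao, \emph{A critical one-component regularity criteria for the three-dimensional Navier--Stokes equations}, arXiv:2609.34637.

\bibitem[He72]{He72} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem[HL17]{HL17} T. Hmidi and D. Li, \emph{Small $\dot B^{-1}_{\infty,\infty}$ implies regularity}, arXiv:1609.02802.

\bibitem[Jo20]{Jo20} P. L. Johnson, \emph{Energy transfer from large to small scales in turbulence by multiscale nonlinear strain and vorticity interactions}, Phys. Rev. Lett. \textbf{124} (2020), 104501.

\bibitem[KNSS09]{KNSS09} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, \emph{Liouville theorems for the Navier--Stokes equations and applications}, Acta Math. \textbf{203} (2009), 83--105.

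\bibitem[LR02]{LR02} P. G. Lemari\'e-Rieusset, \emph{Recent developments in the Navier--Stokes problem}, Chapman \& Hall/CRC, 2002.

\bibitem[LZ20]{LZ20} Z. Li and D. Zhou, \emph{On endpoint regularity criterion of the 3D Navier--Stokes equations}, arXiv:2007.12439.

\bibitem[Mi20]{Mi20} E. Miller, \emph{A locally anisotropic regularity criterion for the Navier--Stokes equation in terms of vorticity}, arXiv:2002.02152.

\bibitem[Mir15]{Mir15} P. Mironescu, \emph{Superposition with subunitary powers in Sobolev spaces}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 483--487.

\bibitem[SZ18]{SZ18} G. Seregin and D. Zhou, \emph{Regularity of solutions to the Navier--Stokes equations in $\dot B^{-1}_{\infty,\infty}$}, arXiv:1802.03600.

\bibitem[Va07]{Va07} A. Vasseur, \emph{Regularity criterion for 3D Navier--Stokes equations in terms of the direction of the velocity}, arXiv:0705.2446.

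\bibitem[WWZ20]{WWZ20} W. Wang, D. Wu and Z. Zhang, \emph{Scaling invariant Serrin criterion via one velocity component for the Navier--Stokes equations}, arXiv:2005.11906.

\bibitem[WZ15]{WZ15} W. Wang and Z. Zhang, \emph{Blow-up of critical norms for the 3-D Navier--Stokes equations}, arXiv:1510.02589.

\bibitem[ZZD11]{ZZD11} X. Zhang, W. Zhang and B.-Q. Dong, \emph{Remarks on the regularity criteria of three-dimensional Navier--Stokes equations in margin case}, J. Partial Differ. Equ. \textbf{24} (2011), 70--82.

\end{thebibliography}

\end{document}
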